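# Hadronic Radii and Strangeness: A Comparison Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract:** The decrease of hadronic rms radii with strangeness has so far been inferred from data, fitted form factors and particular model calculations. We prove it for a class of constituent quark Hamiltonians with any number of quarks and with nonrelativistic or semirelativistic kinematics. The class includes the Coulomb plus linear potential. When one quark is made heavier, no moment of any interquark distance increases, the geometrical radius strictly decreases, and the matter form factor does not decrease at any spacelike momentum transfer. We deduce an ordering of cross sections in the Generalized Chou Yang model (GCYM) and two-sided bounds on ratios of radii. For nonrelativistic sums of power potentials, the charge radii obey $r_{\Sigma^+}>r_{\Sigma^-}>r_{\Xi^-}>r_{\Omega^-}$ for all couplings and all $m_s>m_u=m_d$. For linear and logarithmic potentials, however, $r_{\Sigma^+}>r_p$, so the strangeness rule does not hold for charge radii in general.

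**PACS:** 12.39.Pn, 13.40.Gp, 14.20.Jn, 03.65.Ge

## 1. Introduction

The size of a hadron is set by the confining force and by the masses of the confined quarks. Replacing light quarks by strange ones, one at a time, probes the second effect.

The geometrical picture of Chou and Yang [1] connects sizes with high energy scattering. In its generalized form, as used in [2], the opaqueness for hadrons X and Y is

$$\Omega(b)=K(1-i\alpha)\int_0^\infty \Delta\,d\Delta\,J_0(b\Delta)\,G_X(t)G_Y(t)\frac{f(t)}{f(0)},\qquad t=-\Delta^2. \tag{1}$$

Here $G_X$ and $G_Y$ are form factors, $f$ is the anisotropy function, $K>0$, and $\alpha$ is real. The cross sections are

$$\sigma_{\rm tot}=2\int d^2b\,{\rm Re}(1-e^{-\Omega}),\qquad \sigma_{\rm inel}=\int d^2b\,(1-e^{-2{\rm Re}\,\Omega}). \tag{2}$$

In 1987, Povh and Hüfner [3] related total cross sections to radii. In 1999, Povh [4] collected evidence that these radii fall with strangeness. In 2015, Zahra et al. [2] computed seven radii from GCYM form factors and observed the same trend, separately for mesons and baryons. Model calculations continue to test it. In 2026, Qiu et al. [5] found nearly equal charge radii for the proton and $\Sigma^+$ in a quark–diquark model.

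Exact results are more limited. In 1978–79, Rosner, Quigg, Thacker and Leung [6] studied the mass dependence of nonrelativistic two-body wave functions through the radial equation. We claim nothing new for that case. Their method does not apply to three quarks or to a square-root kinetic energy. In 1985, Lieb [7] used time-sliced path integrals to compare baryons of different flavour. His inequalities, like the other flavour inequalities reviewed in [8], concern energies. In 2016, Miyao [9] compared ground-state densities of Schrödinger operators under changes of the potential. We know of no earlier theorem that orders baryon sizes, or semirelativistic meson sizes, by quark mass.

Our method comes from probability theory. Biskup and Kotecký [10] treated random surfaces as mixtures of Gaussian measures, and Buchholz [11] observed that the mixing variables obey the FKG inequality. Sellke [12] developed this idea, and in 2026 Polzer [13] used related orderings for polarons. Lemma 1 below is a variant of their argument. What is new is the comparison of few-body ground states in the individual masses and its consequences for hadrons.

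## 2. rms Radii of Hadrons and Quark Masses

### The Hamiltonians

Consider $N$ constituents at zero total momentum. Use the coordinates $\xi_i=\mathbf r_i-\mathbf r_N$ for $i<N$, with conjugate momenta $\mathbf p_i$, and put $\mathbf p_N=-\sum_{i<N}\mathbf p_i$. For a real symmetric matrix $Q$, write $Q[\xi]=\sum Q_{ab}\,\xi_a\cdot\xi_b$. Matrix inequalities are meant in the sense of quadratic forms.

If $Q\ge0$, we call $Q[\xi]$ a *squared length*. An example is $r_{ij}^2=|\mathbf r_i-\mathbf r_j|^2$. With $\bar{\mathbf r}=N^{-1}\sum\mathbf r_i$, the *geometrical radius* $R$ is defined by

$$R^2=\frac1N\sum_i\langle|\mathbf r_i-\bar{\mathbf r}|^2\rangle=\frac1{N^2}\sum_{i<j}\langle r_{ij}^2\rangle .$$

The Hamiltonian is $H=T+V$, with nonrelativistic (NR) or semirelativistic (SR) kinetic energy:

$$T_{\rm NR}=\sum_{i=1}^N\frac{\mathbf p_i^2}{2m_i}=\tfrac12M^{-1}[\mathbf p],\qquad T_{\rm SR}=\sum_{i=1}^N\sqrt{\mathbf p_i^2+m_i^2},\qquad m_i>0 .$$

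Increasing any $m_i$ increases the reduced mass matrix $M$. In the NR case we allow any $M>0$.

The potential belongs to the class $\mathcal B$ of finite sums

$$V=\sum_a U_a(Q_a[\xi]),\qquad (-1)^nU_a^{(n+1)}(s)\ge0\quad(s>0,\ n\ge0), \tag{3}$$

where $Q_a\ge0$ and $Q_a\neq0$. Allowed terms include positive multiples of ${\rm sgn}(\nu)r^\nu$ for $\nu\le2$, of $\ln r$, and of $-e^{-\beta r}/r$. Here $r$ may be a pair distance or a hyperradius.

Put $V_\pm=\sum_a\max(\pm U_a,0)$. We call $H$ *admissible* if $V_+\to\infty$ as $|\xi|\to\infty$ and $V_-$ has relative form bound zero (NR) or less than one (SR) with respect to $T$. The Cornell potential

$$V=\sum_{i<j}\left(\kappa\,r_{ij}-\frac a{r_{ij}}\right),\qquad \kappa>0,\ a\ge0,$$

is always admissible in the NR case. In the SR case it is admissible for $(N-1)a<4/\pi$, by Kato's inequality $1/r\le\frac\pi2|\mathbf p|$.

We use three standard facts about such operators [14]. The resolvent is compact, by Rellich's criterion. The ground state $\psi$ is unique and positive, because $e^{-\tau H}$ improves positivity. It decays exponentially, by the Combes–Thomas argument. For a baryon, $\psi$ is symmetric in identical quarks, as required when colour is antisymmetric and spin–flavour is symmetric.

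### The comparison theorem

For probability distributions on $(\mathbb R^3)^D$, write $\tilde P\preceq P$ if there are jointly distributed random $D\times D$ matrices $0\le\tilde C\le C$ such that

$$P=\text{law of }C^{1/2}Z,\qquad \tilde P=\text{law of }\tilde C^{1/2}Z .$$

Here $Z$ is a column of $D$ independent standard Gaussian three-vectors, independent of the matrices. Thus both distributions are mixtures of Gaussians, and each Gaussian in $\tilde P$ is paired with one at least as wide in $P$.

**Theorem 1.** *Let $H=T+V$ and $\tilde H=\tilde T+V+W$ be admissible, with the same type of kinematics and with $W\in\mathcal B$ (possibly zero). Suppose that $\tilde M\ge M$ (NR), or that $\tilde m_i\ge m_i$ for all $i$ (SR). Then $\tilde\psi^2\preceq\psi^2$. If $\tilde T\ne T$, then $\tilde R<R$.*

The proof needs two lemmas. Call a pair of finite measures $(\mu,\tilde\mu)$ on a Borel set $I\subset[0,\infty)$ *ordered* if they have densities $g,\tilde g$, with respect to a common finite measure, such that

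$$g(k)\tilde g(l)\le g(k\wedge l)\,\tilde g(k\vee l)\qquad(k,l\in I). \tag{4}$$

The symbols $\wedge$ and $\vee$ denote minimum and maximum, taken componentwise for vectors. Condition (4) holds if $d\tilde\mu/d\mu$ is nondecreasing, and in particular if $\tilde\mu=\mu$. It also holds if $\mu$ is the point mass at zero.

**Lemma 1.** *Let $B_e\ge0$ be finitely many $D\times D$ matrices, and let $(\mu_e,\tilde\mu_e)$ be ordered pairs on sets $I_e$. Assume that $L(k)=\sum_ek_eB_e>0$ on $\prod_eI_e$. Suppose that*

$$P(dX)\propto dX\prod_e\int e^{-kB_e[X]/2}\mu_e(dk)$$

*and its analogue $\tilde P$ can be normalized. Then $\tilde P\preceq P$.*

*Proof.* For fixed $k=(k_e)$, the variable $X$ is Gaussian with covariance $L(k)^{-1}$ in each Cartesian direction. Integrating over $X$ gives $k$ the density

$$\pi(k)\propto\det L(k)^{-3/2}\prod_e g_e(k_e),$$

and similarly for $\tilde\pi$.

Given $k$ and $l$, put $L_0=L(k\wedge l)$, $F=L(k)-L_0\ge0$ and $F'=L(l)-L_0\ge0$. Then $L(k\vee l)=L_0+F+F'$. For $L=L_0+uF+vF'$,

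$$\partial_u\partial_v\ln\det L=-{\rm tr}(L^{-1}FL^{-1}F')\le0 .$$

Integration over $0\le u,v\le1$ gives

$$\det L(k\wedge l)\det L(k\vee l)\le\det L(k)\det L(l).$$

Together with (4), this yields

$$\pi(k)\tilde\pi(l)\le\pi(k\wedge l)\tilde\pi(k\vee l). \tag{5}$$

Preston's theorem [15] states that if two probability densities, with respect to a product measure on a finite product of totally ordered spaces, satisfy (5), then $\int h\tilde\pi\ge\int h\pi$ for every bounded increasing $h$. By Strassen's theorem [16], this is equivalent to the existence of a joint distribution with $\tilde k\ge k$. Take $C=L(k)^{-1}$ and $\tilde C=L(\tilde k)^{-1}$. ∎

**Lemma 2.** *The relation $\preceq$ is preserved by taking marginals and by weak convergence to probability distributions.*

*Proof.* For marginals, take principal submatrices.

Now let $\tilde P_n\preceq P_n$, with both sequences convergent. Projecting on the top eigenvector of $C_n$ gives

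$$P_n(|X|^2\ge u)\ge{\rm Prob}(\|C_n\|\ge u)\,{\rm Prob}(|Z_1|^2\ge1).$$

The pairs $(C_n,\tilde C_n)$ are therefore tight, and a subsequence converges in law. The closed condition $0\le\tilde C\le C$ holds in the limit. The characteristic functions $\mathbb E\,e^{-C_n[\Delta]/2}$ and $\mathbb E\,e^{-\tilde C_n[\Delta]/2}$ converge to those of the limiting mixtures. ∎

*Proof of Theorem 1.*

**Step 1: potential factors.** Replace each term $U(s)$ of $V$ and $W$ by $U(s+\delta)$, with $\delta>0$. The new potentials $V^\delta$ and $W^\delta$ are bounded below. By (3), $e^{-\varepsilon U(s+\delta)}$ is completely monotone in $s\ge0$ for each $\varepsilon>0$. Bernstein's theorem [17] then gives a finite measure $\mu$ with

$$e^{-\varepsilon U(s+\delta)}=\int_{[0,\infty)}e^{-ks/2}\mu(dk). \tag{6}$$

A term of $V$ has the same measure in both systems. A term of $W$ is absent from the first system, which corresponds to the point mass at zero. Both kinds of pair are ordered.

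**Step 2: kinetic factors.** In the NR case the kernel of $e^{-\varepsilon T}$ is proportional to $\exp(-M[\xi-\xi']/2\varepsilon)$. The second system has the additional factor $\exp(-(\tilde M-M)[\xi-\xi']/2\varepsilon)$. These are ordered pairs of the same two kinds, with $I=\{1/\varepsilon\}$ for the common factor.

In the SR case, use

$$e^{-\varepsilon\sqrt{A}}=\frac{\varepsilon}{2\sqrt\pi}\int_0^\infty v^{-3/2}e^{-\varepsilon^2/4v-vA}\,dv$$

with $A=\mathbf p^2+m^2$ and $k=1/2v$. The one-particle kernel is

$$\mathcal K_m(\zeta)=\frac{\varepsilon}{4\pi^2}\int_0^\infty k\,e^{-\varepsilon^2k/2-m^2/2k}\,e^{-k\zeta^2/2}\,dk. \tag{7}$$

The ratio of the weights for $\tilde m$ and $m$ is $e^{-(\tilde m^2-m^2)/2k}$, which is nondecreasing in $k$. This pair is therefore ordered, with $I=(0,\infty)$. A Fourier transformation shows that the kernel of $e^{-\varepsilon T}$ is

$$\int d^3\zeta\;\mathcal K_{m_N}(\zeta)\prod_{i<N}\mathcal K_{m_i}(\xi_i-\xi_i'+\zeta).$$

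We keep $\zeta$ as one more integration variable.

**Step 3: finitely many time slices.** Put $\phi=e^{-|\xi|^2/2}$, $\varepsilon=\tau/n$, and

$$\psi_{\tau,n}=(e^{-\varepsilon V^\delta}e^{-\varepsilon T})^n\phi .$$

The normalized square of $\psi_{\tau,n}$ is the marginal on the middle slice of a measure on $2n+1$ slices and, in the SR case, $2n$ vectors $\zeta$. The density of this measure is a product of the factors in Steps 1 and 2, with one factor $\phi$ at each end.

This has the form required by Lemma 1. To check that $L(k)>0$, suppose $L(k)[X]=0$. The end factors force the end slices to vanish. The kinetic factors force every $\zeta$, and every difference of successive slices, to vanish. Hence $X=0$.

Lemmas 1 and 2 now give $\tilde\psi_{\tau,n}^2\preceq\psi_{\tau,n}^2$ after normalization.

**Step 4: limits.** By the Trotter formula, $\psi_{\tau,n}\to e^{-\tau H^\delta}\phi$ in $L^2$ as $n\to\infty$. Since $\phi>0$, the normalized vector tends to the ground state $\psi^\delta$ as $\tau\to\infty$.

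As $\delta\downarrow0$ we have $V^\delta\downarrow V$, so the ground-state energies satisfy

$$E\le\langle\psi^\delta,H\psi^\delta\rangle\le E^\delta\le\langle\psi,H^\delta\psi\rangle\longrightarrow E .$$

Because $E$ is simple and isolated, $\psi^\delta\to\psi$ in $L^2$. The same limits hold for $\tilde H$. Convergence in $L^2$ implies convergence of the densities in $L^1$, so Lemma 2 applies to each limit. Hence $\tilde\psi^2\preceq\psi^2$.

**Step 5: strictness.** We have $R^2=3\,\mathbb E\,{\rm tr}(Q_0C)$ for a fixed matrix $Q_0>0$, so $\tilde R\le R$. By passing through the admissible operator $\tilde T+V$, it suffices to prove strictness for $W=0$.

If $\tilde R=R$, then $\tilde C=C$ almost surely, and so $\tilde\psi=\psi$. Subtracting the eigenvalue equations in momentum space gives

$$[T(\mathbf p)-\tilde T(\mathbf p)-E+\tilde E]\,\hat\psi(\mathbf p)=0 .$$

The bracket is real analytic and nonconstant, so its zeros have measure zero. This forces $\psi=0$, a contradiction. ∎

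### Strangeness ordering

Following [4], we allow each quark an intrinsic mean square radius $3s_i\ge0$, for which we take a Gaussian profile. Point quarks have $s_i=0$. Define the matter form factor about the centroid by

$$G(t)=\frac1N\sum_ie^{s_it/2}\left\langle e^{i\boldsymbol\Delta\cdot(\mathbf r_i-\bar{\mathbf r})}\right\rangle. \tag{8}$$

**Corollary.** *Under the hypotheses of Theorem 1, and with $\tilde s_i\le s_i$:*

*(a) For every squared length and every $u$, the probability that $Q[\xi]>u$ is no larger in $\tilde\psi$ than in $\psi$. In particular, no positive moment of any $r_{ij}$ increases.*

*(b) For all $t\le0$, $\;0<G(t)\le\tilde G(t)$.*

*(c) For a flavour-independent potential that is symmetric in the constituents, and for $m_s>m_q$ with $q=u,d$,*

$$R(q\bar q)>R(q\bar s)>R(s\bar s),\qquad R(qqq)>R(qqs)>R(qss)>R(sss). \tag{9}$$

*Proof.* Given $C$, the variable $Q[\xi]$ has the law of $\sum_j\beta_j|Z_j|^2$, where the $\beta_j$ are the ordered eigenvalues of $Q^{1/2}CQ^{1/2}$. The min–max principle gives $\tilde\beta_j\le\beta_j$, which proves (a).

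For (b), choose $i$ uniformly at random. Let $S$ be $s_i$ plus the conditional variance of one component of $\mathbf r_i-\bar{\mathbf r}$. Then

$$G(t)=\mathbb E\,e^{tS/2},\qquad \tilde G(t)=\mathbb E\,e^{t\tilde S/2},\qquad \tilde S\le S. \tag{10}$$

For (c), raise one mass at a time. ∎

Part (a) includes the distance between two quarks whose own masses are unchanged.

The term $W$ allows some hyperfine forces. For aligned spins, add $h_{ij}e^{-\beta r_{ij}}/r_{ij}$ to the Cornell potential, with $h_{ij}\propto1/m_im_j$ and $0\le h_{ij}\le a$. The identity

$$-\frac ar+h\frac{e^{-\beta r}}r=-\int_0^\infty\left(a-he^{-\beta^2/4k}\right)e^{-kr^2}\frac{dk}{\sqrt{\pi k}}$$

shows that the potential remains in $\mathcal B$. Raising a mass lowers $h_{ij}$, which adds a term $W\in\mathcal B$. Hence (9) holds for the vector mesons and decuplet baryons of this model.

### Cross sections

**Theorem 2.** *Use $G_X=G$ and $G_X=\tilde G$ from the Corollary in (1), with the same $K,\alpha,f$ and $G_Y$. Suppose that the target profile*

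$$\theta(b)=\int_0^\infty\Delta\,d\Delta\,J_0(b\Delta)G_Y(t)f(t)/f(0)$$

*is bounded, integrable, nonnegative and nonincreasing. Then $\tilde\sigma_{\rm inel}\le\sigma_{\rm inel}$. If also $|\alpha|\le1$ and $|{\rm Im}\,\Omega|,|{\rm Im}\,\tilde\Omega|\le\pi/2$, then $\tilde\sigma_{\rm tot}\le\sigma_{\rm tot}$.*

*Proof.* Put $u={\rm Re}\,\Omega$. By (10),

$$u(\mathbf b)=K\,\mathbb E\,\theta(\mathbf b-\sqrt S\,Z_\perp),$$

where $Z_\perp$ is a standard planar Gaussian. Thus $\int\tilde u=\int u$.

A convolution of nonnegative, radially nonincreasing functions is again radially nonincreasing. This follows by writing each function as a superposition of indicator functions of centred discs. In particular, $u$ is radially nonincreasing.

Let $\Phi$ be smooth and concave on an interval containing zero and the values of $u$ and $\tilde u$, with $\Phi(0)=0$. Then $h=\Phi'(0)-\Phi'(u)$ is bounded, nonnegative and radially nonincreasing. Therefore

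$$\int[\Phi(\tilde u)-\Phi(u)]\le\int\Phi'(u)(\tilde u-u)=K\,\mathbb E\left[(h*\theta)(\sqrt SZ_\perp)-(h*\theta)(\sqrt{\tilde S}Z_\perp)\right]\le0 .$$

For $\sigma_{\rm inel}$, take $\Phi(u)=1-e^{-2u}$. For $\sigma_{\rm tot}$, take $\Phi(u)=2(1-e^{-u}\cos\alpha u)$. Then

$$\Phi''(u)=-2(1+\alpha^2)e^{-u}\cos(\alpha u-2\arctan\alpha),$$

which is nonpositive under the stated conditions. ∎

### Bounds on the decrease

Now take a sum of powers,

$$V=\sum_ag_a\frac{Q_a[\xi]^{\nu_a/2}-1}{\nu_a},\qquad g_a>0,\quad -1\le\nu_a\le2, \tag{11}$$

where $\nu_a=0$ denotes the logarithmic limit. Define

$$\gamma_+=\frac2{2+\min\nu_a}\le2,\qquad \gamma_-=\frac2{2+\max\nu_a}.$$

The Cornell potential with $a>0$ has $\gamma_+=2$ and $\gamma_-=2/3$.

**Theorem 3.** *Let $H$ and $\tilde H$ be admissible, with the same potential (11). Let $A$ and $\tilde A$ be the ground-state expectations of any squared length.*

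*In the NR case, if $cM\le\tilde M\le dM$ with $1\le c\le d$, then*

$$d^{-\gamma_+}A\le\tilde A\le c^{-\gamma_-}A. \tag{12}$$

*In the SR case, if $m_i\le\tilde m_i\le d\,m_i$ for all $i$, then $d^{-2}A\le\tilde A\le A$.*

*Proof.* By Theorem 1, $\tilde A$ lies between the values for the mass matrices $dM$ and $cM$.

Consider the mass matrix $sM$ with $s\ge1$, and substitute $\xi=s^{-\gamma/2}\xi'$. Up to an overall factor and an additive constant, the Hamiltonian becomes one with mass matrix $M$ and couplings

$$g_a\,s^{1-\gamma(2+\nu_a)/2}.$$

Squared lengths acquire the factor $s^{-\gamma}$. For $\gamma=\gamma_-$ no coupling decreases, and for $\gamma=\gamma_+$ no coupling increases. Theorem 1, with $W$ the difference of the potentials, gives (12).

In the SR case, multiply all masses by $d$ and substitute $\xi=\xi'/d$. The couplings become $g_ad^{-1-\nu_a}\le g_a$, and the same argument applies. ∎

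For a single power and $c=d$, both bounds in (12) are equalities.

For a baryon with $m_1=m_2$, introduce

$$\boldsymbol\rho=\frac{\mathbf r_1-\mathbf r_2}{\sqrt2},\qquad \boldsymbol\lambda=\frac{\mathbf r_1+\mathbf r_2-2\mathbf r_3}{\sqrt6},\qquad \eta=\frac{3m_3}{2m_1+m_3}.$$

In these coordinates $M=m_1\,{\rm diag}(1,\eta)$. Put

$$x=\frac{m_s}{m_q}>1,\qquad y=\frac{3x}{x+2},\qquad z=\frac{3x}{2x+1}.$$

Table 1 lists the bounds from (9) and (12).

| Baryon | $M/m_q$ | Bounds on $R/R(qqq)$ | At $x=5/3$ | Strong radii [4] | GCYM [2] |
|---|---|---|---|---|---|
| $qqs$ | ${\rm diag}(1,y)$ | $[1/y,\ 1)$ | 0.73–1 | 0.93 ($\Sigma^-$) | 0.77 ($\Lambda$), 0.66 ($\Sigma^+$), 0.59 ($\Sigma^-$) |
| $ssq$ | ${\rm diag}(x,z)$ | $[1/x,\ z^{-1/3}]$ | 0.60–0.96 | 0.87 ($\Xi^-$) | — |
| $sss$ | ${\rm diag}(x,x)$ | $[1/x,\ x^{-1/3}]$ | 0.60–0.85 | — | 0.57 |

Table 1: Bounds for the NR Cornell potential, valid for all $a$ and $\kappa$ and rounded outward. The last two columns are ratios of published central values to the proton value. They use different definitions of the radius, so the comparison is only indicative.

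### Charge radii

For point quarks of charges $e_i$, the charge radius is measured from the centre of mass:

$$r^2=\frac{\sum_i e_i\langle|\mathbf r_i-\mathbf r_{\rm cm}|^2\rangle}{\sum_i e_i}.$$

A heavy quark draws the centre of mass away from the light ones. This competes with the contraction proved above.

**Theorem 4.** *Consider an admissible NR three-quark Hamiltonian with a permutation-symmetric potential (11) that is independent of spin and flavour. For every $x>1$,*

$$r_{\Sigma^+}>r_{\Sigma^-}>r_{\Xi^-}>r_{\Omega^-},\qquad x^{-\gamma_+/2}\le\frac{r_{\Omega^-}}{r_p}\le x^{-\gamma_-/2}. \tag{13}$$

*If all $\nu_a\le1$, then $r_{\Xi^-}<r_p$. If all $\nu_a\ge0$, then*

$$\frac{r_{\Sigma^+}}{r_p}\ge\frac{y+1}{2y^{\gamma_+/2}}>1. \tag{14}$$

*Proof.* Write $A_\rho=\langle\rho^2\rangle$ and $A_\lambda=\langle\lambda^2\rangle$, regarded as functions of the diagonal entries of $M/m_q$. Then $R^2=(A_\rho+A_\lambda)/3$.

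The mean square distance from the centre of mass is $A_\rho/2+\eta^2A_\lambda/6$ for quarks 1 and 2. For quark 3 it is $(3-\eta)^2A_\lambda/6$. For the negative baryons, whose three quark charges are equal, this gives

$$r^2=R^2+\tfrac16(\eta-1)^2A_\lambda. \tag{15}$$

For the $\Sigma^+$ it gives

$$r_{\Sigma^+}^2=\tfrac23A_\rho+\tfrac16(y-1)(y+3)A_\lambda. \tag{16}$$

For the proton, permutation symmetry gives $A_\rho=A_\lambda=A_0$ and $r_p^2=2A_0/3=R^2(qqq)$. Also $r_{\Omega^-}=R(sss)$. The bounds on $r_{\Omega^-}/r_p$ therefore follow from (12). The inequality $r_{\Xi^-}>r_{\Omega^-}$ follows from (9) and (15).

*Comparison of $\Sigma^-$ and $\Xi^-$.* Put $d=y/z=(2x+1)/(x+2)>1$. Since $(x,z)\ge(1,y)/d$ componentwise, Theorems 1 and 3 give

$$A_\lambda(x,z)\le A_\lambda(1/d,\,y/d)\le d^2A_\lambda(1,y).$$

On the other hand,

$$|\eta_\Xi-1|=\frac{2(x-1)}{2x+1}=\frac{|\eta_\Sigma-1|}{d}.$$

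The last term of (15) is thus no larger for $\Xi^-$ than for $\Sigma^-$. The first term is strictly smaller by (9).

*Comparison of $\Sigma^+$ and $\Sigma^-$.* From (15) and (16),

$$r_{\Sigma^+}^2-r_{\Sigma^-}^2=\tfrac13\left[A_\rho-(3-2y)A_\lambda\right].$$

This is positive for $y\ge3/2$. For $1<y<3/2$, it is positive because

$$A_\rho\ge y^{-2}A_0>(3-2y)A_0\ge(3-2y)A_\lambda .$$

*Comparison of $\Xi^-$ and $p$.* Put $v=z-1\in(0,\frac12)$, so that $|\eta_\Xi-1|=2v$. If all $\nu_a\le1$, then $\gamma_-\ge2/3$. Equations (12) and (15) give

$$r_{\Xi^-}^2/r_p^2\le(1+v^2)(1+v)^{-2/3}.$$

The convex function $(1+v^2)^{3/2}-1-v$ vanishes at $v=0$ and is negative at $v=\frac12$. The ratio is therefore less than one.

*Comparison of $\Sigma^+$ and $p$.* Inserting $A_\rho,A_\lambda\ge y^{-\gamma_+}A_0$ in (16) gives

$$r_{\Sigma^+}^2/r_p^2\ge y^{-\gamma_+}(y+1)^2/4 .$$

If all $\nu_a\ge0$, then $\gamma_+\le1$. Since $(y+1)^2>4y$, this proves (14). ∎

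The ordering $r_{\Sigma^+}>r_{\Sigma^-}>r_{\Omega^-}$ agrees with the values in [2]. The ratio $r_{\Sigma^+}/r_p=0.66$ found there cannot arise in any model covered by (14). Povh [4] anticipated, on qualitative grounds, that the $\Sigma^+$ charge radius would be exceptional.

No ordering of $p$ and $\Sigma^-$ holds throughout the class (11). For harmonic forces,

$$r_{\Sigma^-}^2/r_p^2=\tfrac12\left[1+y^{-1/2}\left(1+\tfrac12(y-1)^2\right)\right],$$

which is below one at $x=2$ and above one at $x=4$.

### Attraction alone is not enough

Theorem 1 fails if (3) is replaced by the condition that the pair potentials increase with distance. Take masses $(1,1,x)$ and the pair potential $r^2/6+gr^4$, with small $g>0$.

At $g=0$ the total potential is $(\rho^2+\lambda^2)/2$. The component variances of $\boldsymbol\rho$ and $\boldsymbol\lambda$ are $u=1/2$ and $v=1/(2\sqrt y)$. The first-order energy shift is

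$$15g\left[4u^2+\tfrac12(u+3v)^2\right].$$

Replace $\rho^2/2$ by $k\rho^2/2$, so that $u=1/(2\sqrt k)$. The Feynman–Hellmann formula at $k=1$ then gives

$$\langle r_{12}^2\rangle=4\,\partial_kE=3-\tfrac{45}2\,g\left(3+y^{-1/2}\right)+O(g^2).$$

The remainder is controlled because the first-order wave function, a polynomial times a Gaussian, solves the eigenvalue equation up to $O(g^2)$. The spectral gap stays open, and $\rho^2\le2H$.

For any two fixed values of $x$ and sufficiently small $g$, the heavier third quark therefore leaves the other two *farther* apart.

## 3. Conclusions

The trend observed in [2] for seven fitted form factors is a theorem for geometrical radii in every admissible flavour-independent model of class (3). It holds for any number of constituents, for both kinematics, and for every mass ratio $m_s/m_q>1$. The comparison extends to the full distribution of each interquark distance, to the matter form factor at all spacelike momentum transfers, and to GCYM cross sections at fixed interaction strength.

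Charge radii follow a different rule. For NR sums of power potentials, the four charged hyperons are always ordered as in (13). The proton need not head this list: linear and logarithmic confinement make the $\Sigma^+$ strictly larger.

These results concern constituent quark Hamiltonians. They are not derived from QCD and give no new absolute radii. They do not cover meson clouds, the minimal Y-shaped string, or general spin forces. In particular, they should not be applied directly to the pion, whose model radius is strongly affected by hyperfine attraction [18]. Measurements of the $\Sigma^+$ and $\Xi^-$ charge radii would test (13) and (14).
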